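\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hl}{H^\theta_{\log}}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\begin{document}

\title[Instability of the mass-critical NLS]
{Instability of the mass-critical \\ Schr\"odinger equation on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mass-critical equation $iu_t+\Delta u=\pm|u|^{4/d}u$ on
$\T^d$. Herr and Kwak showed that for $d=2$ its solution map is not
uniformly continuous near the origin of $L^2$. We prove this in every
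dimension, even modulo phase rotations, and we measure how much
regularity restores stability. In the space with Fourier weight
$(\log|k|)^\theta$ the instability persists for all $\theta<d/4$, while
for $d\ge4$ and $\theta>d/4$ the small data problem is well-posed with a
H\"older continuous flow. We also show that, for every power up to the
mass-critical one, uniform continuity of the flow in $L^2$ is equivalent
to the corresponding lossless Strichartz inequality.
\end{abstract}

\maketitle

{\small
\begin{quote}
It may happen that small differences in the initial conditions produce
very great ones in the final phenomena.
\emph{H.~Poincar\'e}
\end{quote}
}
\medskip

\section{Stable and unstable Cauchy problems at the mass-critical power}

A Cauchy problem that is solved by iteration has a solution map which
is uniformly continuous on small balls. When the estimate behind the
iteration is false, two things can happen. The failure may be a defect
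of the method, or nearby solutions may really separate. It is often easy
to see that some Picard iterate is unbounded, but this rules out only a
\emph{smooth} solution map. To rule out a uniformly continuous one, we
must follow solutions through many nonlinear oscillations, in exactly the
regime where perturbation theory is unavailable.

We take up this question for
\begin{equation}\label{NLS}\tag{NLS}
\left\{
\begin{aligned}
iu_t+\Delta u&=\mu F(u),\qquad F(z):=|z|^{p-2}z,\\
u(0)&=f,
\end{aligned}\right.
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, where $\mu=\pm1$ and
\[ 2<p\le p_d:=2+\tfrac4d .\]
The exponent $p=p_d$ is the mass-critical one. We give $\T^d$ and
$[0,2\pi]\times\T^d$ their probability measures, write $\|\cdot\|_q$ for
$L^q$ norms, and set
\[ \|f\|_S:=\|e^{it\Delta}f\|_{L^p([0,2\pi]\times\T^d)} .\]
The estimate that one would like to iterate in $L^2$ is the lossless
Strichartz inequality\footnote{The letters $C$ and $c$ stand for positive
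constants, which may depend on $d$, $p$ and the exponent $\theta$
introduced below, and on nothing else.}
\begin{equation}\label{lossless}
\|f\|_S\le C\|f\|_2 .
\end{equation}
On $\R^d$ its analogue holds at $p=p_d$. On the torus Bourgain \cite{B}
found that it fails there by a logarithm, and Bourgain and Demeter
\cite{BD} bounded the loss by an arbitrarily small power of the
frequency. The exact loss is now known. It was found in \cite{HK1} for
$d=2$, in \cite{DFGGL}, \cite{LY} for $d=1$, and by Wei
\cite[Theorem 1.2]{W} in general: for $p=p_d$ and all integers $N\ge1$,
\begin{align}
\|f\|_S^p&\le C\log(2+N)\,\|f\|_2^p
&&\text{if }\operatorname{supp}\hat f\subset[-N,N]^d,\label{upper}\\
\|f\|_S^p&\ge c\log(2+N)\,\|f\|_2^p
&&\text{if }\hat f=1_{\{1,\dots,N\}^d}.\label{lower}
\end{align}

For $d\ge3$ the nonlinearity is not smooth, so we should say which flow
we mean. By a \emph{solution} on $[0,T]$ we mean a function in
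$L^\infty([0,T];H^1)\cap C([0,T];L^2)$ that satisfies Duhamel's formula
in $H^{-1}$. The following is proved in Section \ref{sec:stable}.

\begin{proposition}\label{flow}
Solutions of \eqref{NLS} are determined by their data. There is
$\rho_0>0$ such that every $f\in H^1$ with $\|f\|_2\le\rho_0$ has a global
solution $u$. It conserves the $L^2$ norm, and the energy
$\frac12\|\nabla u\|_2^2+\frac\mu p\|u\|_p^p$ never exceeds its initial
value.
\end{proposition}

Throughout, $u$ and $\tilde u$ are the solutions with data $f$ and
$\tilde f$.

We begin with $p=p_d$ and the space $L^2$. For $d=1,2$ the equation is
locally well-posed in $H^s$ for every $s>0$ \cite{B}, and the global
theory in that range has recently been settled \cite{HK2}, \cite{XYZ}.
At $s=0$, Kishimoto \cite{K} proved that the solution map is not $C^5$
for $d=1$ and not $C^3$ for $d=2$. Herr and Kwak \cite{HK2} then showed
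that for $d=2$ it is not uniformly continuous on any neighborhood of the
origin. Their proof rests on an explicit approximate solution with
Gaussian Fourier coefficients on a sparse lattice, and on a count of
resonant rectangles. For $d\ge3$ there are no resonances to count,
since $F$ is not a polynomial. To our knowledge the question has remained
open there, and our first theorem answers it.

\begin{theorem}\label{thm:L2}
Let $d\ge1$, $p=p_d$ and $\mu=\pm1$. For any $0<\rho\le\rho_0$ and
$\delta>0$ there are trigonometric polynomials $f,\tilde f$ and a time
$0<t\le\delta$ such that
\[ \|f\|_2,\ \|\tilde f\|_2\le\rho,\qquad \|f-\tilde f\|_2\le\delta,\]
and
\[ \inf_{\phi\in\R}\|u(t)-e^{i\phi}\tilde u(t)\|_2\ge c\rho .\]
\end{theorem}

Because of the infimum, no gauge transformation that multiplies each
solution by a time-dependent phase can remove the instability. We stress
that both data depend on $\delta$. The theorem does not decide whether the
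flow has a merely continuous extension to $L^2$.

The loss in \eqref{upper} is logarithmic, so it is natural to look for the
onset of stability on a logarithmic scale. For $\theta\ge0$ define
$\Hl(\T^d)$ by
\[ \|f\|_{\Hl}^2:=\sum_{k\in\Z^d}\big(\log(e+|k|)\big)^{2\theta}
|\hat f(k)|^2 .\]
These spaces contain $H^s$ for every $s>0$.

\begin{theorem}\label{thm:log}
Let $p=p_d$ and $\mu=\pm1$.

{\rm(a)} Let $d\ge1$ and $0\le\theta<d/4$. For any $0<\rho\le\rho_0$ and
$\delta>0$ there are trigonometric polynomials $f,\tilde f$ and a time
$0<t\le\delta$ such that
\[ \|f\|_{\Hl},\ \|\tilde f\|_{\Hl}\le\rho,\quad
\|f-\tilde f\|_{\Hl}\le\delta,\quad
\|u(t)-\tilde u(t)\|_{\Hl}\ge c\rho .\]

{\rm(b)} Let $d\ge4$ and $\theta>d/4$. There are $\rho,\kappa>0$ such that,
whenever $f,\tilde f\in H^1$ have $\Hl$ norm at most $\rho$ and
$0\le t\le1$,
\[ \|u(t)-\tilde u(t)\|_2\le C\|f-\tilde f\|_2,\qquad
\|u(t)-\tilde u(t)\|_{\Hl}\le C\|f-\tilde f\|_{\Hl}^\kappa .\]
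The solution map extends to a H\"older continuous map from the ball of
radius $\rho$ in $\Hl$ to $C([0,1];\Hl)\cap L^p([0,1]\times\T^d)$, whose
values solve \eqref{NLS} in the sense of distributions.
\end{theorem}

Thus for $d\ge4$ the threshold for uniform well-posedness is exactly
$\theta=d/4$. Part (b) may be compared with the work of Kwak and Kwon
\cite{KK}, who established critical well-posedness for non-algebraic
powers above $p_d$, where the Strichartz inequalities are scale invariant.

The only thing about \eqref{lower} that matters for Theorem \ref{thm:L2}
is that it contradicts \eqref{lossless}. In fact the iteration argument
has a full converse.

\begin{theorem}\label{thm:equiv}
Let $d\ge1$, $2<p\le p_d$ and $\mu=\pm1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{lossless} holds for all trigonometric
polynomials.
\item[(ii)] For some $0<\rho\le\rho_0$, the solution map on
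$\{f\in H^1:\|f\|_2\le\rho\}$ is Lipschitz from $L^2$ to $C([0,1];L^2)$.
\item[(iii)] For some $0<\rho\le\rho_0$ and $T>0$, the solution map on
that set is uniformly continuous from $L^2$ to $C([0,T];L^2)$.
\end{enumerate}
If they fail, then the conclusion of Theorem \ref{thm:L2} holds for this
$p$.
\end{theorem}

Bourgain \cite{B} conjectured that (i) holds for all $p<p_d$. By Theorem
\ref{thm:equiv} this is the same as uniform well-posedness of every
mass-subcritical equation. The conjecture was proved for $d=1$ in
\cite{DFGGL} and for $d=2$ in \cite{Wav}; see also \cite{Dec}.

The instability comes from phase decoherence, as in \cite{BGT1},
\cite{CCT}: a wave rotates at a large rate which depends on its amplitude.
We use the integer dilation of \cite{CCT} to trade short times for long
times in a weakly nonlinear equation. What changes is the source of the
rotating wave. We never compute it. We take a near-extremizer of
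$\|f\|_S$ under a constraint on mass and kinetic energy. The weakly
nonlinear flow almost preserves all three quantities, so the solution
remains a near-extremizer, and an approximate Euler--Lagrange equation
then forces it to rotate. The use of constrained extremizers in place of a
stability theory has precedents: see \cite{BGT2} for instability on the
disc, and \cite{AA} for averaged Hamiltonians on the circle.

\section{Instability}\label{sec:unstable}

We first fix some notation, which is also used in Section
\ref{sec:stable}. Write $D_hg:=g(\cdot+h)-g$ for spatial differences. Put
$\gamma:=d(\frac12-\frac1p)$, so that $0<\gamma<1$ and $\gamma p\le2$. The
Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|g\|_p\le C\|g\|_2^{1-\gamma}\|g\|_{H^1}^\gamma,\qquad
\|D_hg\|_p\le C|h|^{1-\gamma}\|g\|_{H^1}.
\end{equation}
Let $\Lambda_j:=2^{2^j}$ for $j\ge0$. Fix a real
$\chi\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$, let $P_{\le j}$
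be the multiplier $\chi(k/\Lambda_j)$, and put $P_0:=P_{\le0}$ and
$P_j:=P_{\le j}-P_{\le j-1}$. For a function $G$ of $(t,x)$ define, using
space-time norms,
\[ \omega_0(G;q):=\|G\|_q,\qquad
\omega_j(G;q):=\sup_{|h|\le1/\Lambda_{j-1}}\|D_hG\|_q\quad(j\ge1).\]
Since $\|D_{y/\Lambda}G\|_q\le(1+|y|)\sup_{|h|\le1/\Lambda}\|D_hG\|_q$ and
$\check\chi$ is a Schwartz function of integral one,
\begin{equation}\label{jackson}
\|P_jG\|_q\le C\omega_j(G;q).
\end{equation}
By \eqref{upper}, H\"older's inequality and Galilean invariance,
\begin{equation}\label{cube}
\|g\|_S\le C2^{j/p_d}\|g\|_2
\end{equation}
whenever $\hat g$ is supported in a cube of side at most $4\Lambda_j$.

Let $Uf:=e^{it\Delta}f$ on $[0,2\pi]\times\T^d$, and set
\[ U^*G:=\frac1{2\pi}\int_0^{2\pi}e^{-it\Delta}G(t)\,dt,\qquad
R(f):=U^*F(Uf).\]
Thus $R$ is the nonlinearity averaged over a period of the linear flow.
For $f,g\in H^1$, H\"older's inequality and the convexity of $|z|^p$ give
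\begin{gather}
|\langle U^*G,g\rangle|\le\|G\|_{p'}\|g\|_S,\qquad
|\langle R(f),g\rangle|\le\|f\|_S^{p-1}\|g\|_S,\label{dual}\\
\langle R(f),f\rangle=\|f\|_S^p,\qquad
\|g\|_S^p\ge\|f\|_S^p+p\re\langle R(f),g-f\rangle.\label{convex}
\end{gather}

\begin{lemma}\label{smooth}
If $f\in H^1$, then
\[ \sum_{j\ge0}\big(\|P_jR(f)\|_2+\|P_jR(f)\|_S\big)
\le C\|f\|_{H^1}^{p-1}.\]
\end{lemma}

\begin{proof}
Let $G=F(Uf)$. From
\begin{equation}\label{Flip}
|F(z)-F(z')|\le C(|z|+|z'|)^{p-2}|z-z'|
\end{equation}
and \eqref{GN} we get
$\omega_j(G;p')\le C\Lambda_j^{-(1-\gamma)/2}\|f\|_{H^1}^{p-1}$. By
\eqref{cube} and duality,
$\|P_jR(f)\|_2\le C2^{j/p_d}\|P_jG\|_{p'}$. The $S$ norm costs one more
factor $C2^{j/p_d}$. Now use \eqref{jackson} and sum.
\end{proof}

For the rest of this section we assume that \eqref{lossless} is false.
Given an integer $N\ge1$, put
\[ A:=1-N^{-2}\Delta,\qquad \|g\|_{(s)}:=\|A^{s/2}g\|_2,\]
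and
\[ K=K_N:=\sup\{\|g\|_S:\ g\in H^1,\ \hat g(0)=0,\ \|g\|_{(1)}=1\}.\]
By \eqref{GN}, $K_N\le CN^\gamma$. Also $K_N\to\infty$, because
$\|g\|_{(1)}\to\|g\|_2$ as $N\to\infty$ for fixed $g$, and removing the
mean of $g$ changes $\|g\|_S$ by at most $\|g\|_2$. When $p=p_d$, the
example \eqref{lower} gives more precisely
\begin{equation}\label{Klog}
K_N^p\ge c\log N .
\end{equation}

We now choose the profile. The point is to prevent its $L^2$ norm from
being small.

\begin{lemma}\label{profile}
There is $c_0>0$ with the following property. For infinitely many $N$,
there is a trigonometric polynomial $Q$ with
\[ \hat Q(0)=0,\qquad\|Q\|_{(1)}=1,\qquad\|Q\|_S\ge K_N-1,\qquad
\|Q\|_{(-3)}\ge c_0 .\]
\end{lemma}

\begin{proof}
Fix $\gamma<\gamma'<1$ and an integer $B$ with $B^{1-\gamma'}\ge4$.
Since $K_N\le CN^\gamma$, there are infinitely many powers $N$ of $B$ with
$K_{BN}\le B^{\gamma'}K_N$. Take such an $N$ with $K_N\ge2$, and by density
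a trigonometric polynomial $Q$ with the first three properties. The
definition of $K_{BN}$ gives
\[ \tfrac12K_N\le\|Q\|_S\le
K_{BN}\big(\|Q\|_2^2+(BN)^{-2}\|\nabla Q\|_2^2\big)^{1/2}
\le B^{\gamma'}K_N\big(\|Q\|_2+B^{-1}\big).\]
Hence $\|Q\|_2\ge\frac14B^{-\gamma'}$. Finally
$\|Q\|_2\le\|Q\|_{(-3)}^{1/4}\|Q\|_{(1)}^{3/4}$.
\end{proof}

An exact extremizer would satisfy $\Pi R(Q)=K^pAQ$, where $\Pi$ is the
projection onto functions of mean zero. The next lemma is a stable form of
this equation, which also allows a constant background.

\begin{lemma}\label{euler}
Let $K\ge3$ and $K^{-1}\le\eta\le1$. Suppose that $v=b+w\in H^1$, where $b$
is a constant, $\hat w(0)=0$, and
\[ |b|\le2,\qquad\|w\|_{(1)}\le1+\eta,\qquad\|v\|_S\ge K-3 .\]
Then
\[ \|K^{-p}\Pi R(v)-Aw\|_{(-1)}\le C\eta^{1/2}.\]
\end{lemma}

\begin{proof}
We have $\|v\|_S\le2+K(1+\eta)\le K(1+3\eta)$. Put $y=K^{-p}\Pi R(v)$. For
$g$ of mean zero, \eqref{dual} gives
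$|\langle y,g\rangle|\le(1+3\eta)^{p-1}\|g\|_{(1)}$, so
$\|y\|_{(-1)}\le1+C\eta$. By \eqref{dual} and \eqref{convex},
\[ \re\langle y,w\rangle
=K^{-p}\big(\|v\|_S^p-\re\langle R(v),b\rangle\big)
\ge(1-3/K)^p-C/K\ge1-C\eta .\]
Therefore
\[ \|y-Aw\|_{(-1)}^2=\|y\|_{(-1)}^2-2\re\langle y,w\rangle+\|w\|_{(1)}^2
\le C\eta .\qedhere\]
\end{proof}

This suggests $1+e^{-i\mu\eps K^ptA}Q$ as an approximation, at times
$t\in2\pi\Z$, to the solution of
\begin{equation}\label{weak}
iv_t+\Delta v=\eps\mu F(v),\qquad v(0)=1+Q .
\end{equation}
For small $\eps>0$ that solution exists globally, by Proposition
\ref{flow} applied to $\eps^{1/(p-2)}v$. We now justify the approximation
for any fixed number of rotations. Fix an integer $m$ with
$m(1-\gamma)\ge6p$.

\begin{proposition}\label{track}
Let $\tau\ge1$, and let $N,Q$ be as in Lemma \ref{profile}, with $N$
sufficiently large depending on $\tau$. Let $0<\eps\le N^{-m}$, let $v$
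solve \eqref{weak}, and put $\sigma:=2\pi\eps K^p$. Then
\[ \big\|v(2\pi n)-1-e^{-i\mu n\sigma A}Q\big\|_{(-3)}
\le C\tau^{3/2}K^{-1/2}\]
for every integer $n\ge0$ with $n\sigma\le\tau$.
\end{proposition}

\begin{proof}
Write $v_n=v(2\pi n)=b_n+w_n$, where $b_n$ is the mean. Note that
$\sigma\le C/K$, since $K\le CN$.

We start with the conserved quantities. We have
$\|v(t)\|_2=\|v_0\|_2\le\sqrt2$ and $\|\nabla v_0\|_2\le N$. Since
$\gamma p\le2$, \eqref{GN} gives $\|v\|_p^p\le C(1+\|\nabla v\|_2^2)$. The
energy inequality then yields
$\|\nabla v(t)\|_2^2\le\|\nabla v_0\|_2^2+C\eps N^2$. Thus for all
$t\ge0$,
\begin{equation}\label{apriori}
\|v(t)\|_{(1)}^2\le2+C\eps,\qquad\|v(t)\|_{H^1}\le CN .
\end{equation}

Next we integrate over one period. For $0\le t\le2\pi$, the function
$v(2\pi n+t)-e^{it\Delta}v_n$ is $O(\eps N^{p-1})$ in $H^{-1}$ by
Duhamel's formula, and $O(N)$ in $H^1$. It is therefore
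$O((\eps N^p)^{1/2})$ in $L^2$. Set
\[ G_n(t):=F(v(2\pi n+t))-F(e^{it\Delta}v_n).\]
By \eqref{GN}, \eqref{Flip} and the choice of $m$,
\begin{equation}\label{Gn}
\|G_n\|_{p'}\le C\eps^{(1-\gamma)/2}N^{2p}\le CN^{-p}.
\end{equation}
As $e^{2\pi i\Delta}$ is the identity,
\begin{equation}\label{step}
v_{n+1}=v_n-2\pi i\mu\eps\big(R(v_n)+U^*G_n\big).
\end{equation}

We claim that $\|v_n\|_S$ hardly decreases. By Lemma \ref{smooth},
$R(v_n)\in L^2$, and so $U^*G_n\in L^2$ by \eqref{step}. Apply
\eqref{dual} with $g=P_jR(v_n)$ and sum over $j$. Lemma \ref{smooth} and
\eqref{Gn} give $|\langle U^*G_n,R(v_n)\rangle|\le C/N$. Now insert
\eqref{step} in \eqref{convex}. The main term
$\langle R(v_n),iR(v_n)\rangle$ is purely imaginary, so
\[ \|v_{n+1}\|_S^p\ge\|v_n\|_S^p-C\eps/N .\]
When $n\sigma\le\tau$ the total loss is at most $C\tau/N\le1$. Since
$\|v_0\|_S\ge K-2$, we obtain
\begin{equation}\label{stay}
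\|v_n\|_S\ge K-3 .
\end{equation}

The background is almost stationary. Indeed \eqref{apriori} gives
$\|v_n\|_S\le CK$, so testing \eqref{step} against the constant $1$ yields
$|b_{n+1}-b_n|\le C\eps K^{p-1}\le C\sigma/K$. Combining this with
\eqref{apriori} and $\|v_n\|_{(1)}^2=|b_n|^2+\|w_n\|_{(1)}^2$, we find
\begin{equation}\label{bn}
|b_n-1|\le C\tau/K,\qquad\|w_n\|_{(1)}\le1+C\tau/K .
\end{equation}

By \eqref{stay} and \eqref{bn}, Lemma \ref{euler} applies to $v_n$ with
$\eta=C\tau/K$. Also $\|\Pi U^*G_n\|_{(-1)}\le K\|G_n\|_{p'}$ by
\eqref{dual}. So the mean zero part of \eqref{step} reads
\[ w_{n+1}=(1-i\mu\sigma A)w_n+\sigma e_n,\qquad
\|e_n\|_{(-1)}\le C(\tau/K)^{1/2}.\]
By Taylor's formula,
\[ \|(e^{-i\mu\sigma A}-1+i\mu\sigma A)w_n\|_{(-3)}
\le\tfrac12\sigma^2\|w_n\|_{(1)}\le C\sigma/K .\]
Hence
$\|w_{n+1}-e^{-i\mu\sigma A}w_n\|_{(-3)}\le C\sigma(\tau/K)^{1/2}$. The
operator $e^{-i\mu\sigma A}$ is an isometry for this norm and $w_0=Q$.
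Summing over the steps and using \eqref{bn} completes the proof.
\end{proof}

We can now prove all of our instability statements together.

\begin{proof}[Proof of Theorems \ref{thm:L2} and \ref{thm:log}{\rm(a)},
and of the last claim of Theorem \ref{thm:equiv}]
Let $\alpha>0$ be small, depending on $\delta$. Let $N,Q$ be as in Lemma
\ref{profile}. Below, $o(1)$ refers to $N\to\infty$ with $\alpha$ and
$\rho$ fixed. Put $L:=N^m$. For an amplitude $0<\lambda\le1$ to be chosen,
let
\[ \tilde\lambda:=(1+\alpha)^{1/(p-2)}\lambda,\qquad
f:=\lambda(1+Q(Lx)),\qquad\tilde f:=\tilde\lambda(1+Q(Lx)).\]
Since $L$ is an integer, the uniqueness of solutions shows that
\[ u(t,x)=\lambda v(L^2t,Lx),\qquad
\tilde u(t,x)=\tilde\lambda\tilde v(L^2t,Lx),\]
where $v$ and $\tilde v$ solve \eqref{weak} with couplings
$\eps=\lambda^{p-2}L^{-2}$ and $(1+\alpha)\eps$. Both couplings are at
most $N^{-m}$. The corresponding steps in Proposition \ref{track} are
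$\sigma=2\pi\eps K^p$ and $(1+\alpha)\sigma$.

For every real $\xi\ge1$,
\[ \frac12\int_0^2|1-e^{\pm is\xi}|^2\,ds=2-\frac{\sin2\xi}{\xi}\ge1 .\]
As $A\ge1$, Plancherel's theorem provides $s_0\in[0,2]$ with
\[ \|(1-e^{-i\mu s_0A})Q\|_{(-3)}\ge\|Q\|_{(-3)}\ge c_0 .\]
The left side is a $1$-Lipschitz function of $s_0$, because
$\|AQ\|_{(-3)}\le1$. Let $n$ be the largest integer with
$n\alpha\sigma\le s_0$. We have $\sigma=o(1)$, and Proposition
\ref{track} applies to both solutions with $\tau=4/\alpha$. Decompose
$v_n=b_n+w_n$ and $\tilde v_n=\tilde b_n+\tilde w_n$ as before. Then
\begin{equation}\label{apart}
\|w_n-\tilde w_n\|_2\ge c_0-o(1),\qquad b_n,\tilde b_n=1+o(1).
\end{equation}
In particular $n\ge1$. In the original variables this happens at the time
\begin{equation}\label{time}
t=\frac{2\pi n}{L^2}=\frac{n\sigma}{\lambda^{p-2}K^p}
\le\frac{2}{\alpha\lambda^{p-2}K^p}.
\end{equation}

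For the $L^2$ statements take $\lambda=\rho/4$; we may assume
$\rho_0\le1$. Both data have norm at most $\rho$, they differ by at most
$C\alpha\rho$, and $t=o(1)$. Given $\phi$, put
$E=\|v_n-e^{i\phi}\tilde v_n\|_2$. Comparing means gives
$|1-e^{i\phi}|\le E+o(1)$. Since $\|\tilde w_n\|_2\le2$,
\[ c_0-o(1)\le\|w_n-\tilde w_n\|_2\le E+2|1-e^{i\phi}|\le3E+o(1),\]
uniformly in $\phi$. Thus
\[ \|u(t)-e^{i\phi}\tilde u(t)\|_2\ge\lambda(E-C\alpha)\ge c\rho\]
if $\alpha$ is small and $N$ is large. This proves the last claim of
Theorem \ref{thm:equiv}, under the assumption that (i) fails. By
\eqref{lower} it also proves Theorem \ref{thm:L2}.

Now let $p=p_d$ and $\theta<d/4$. We have
\[ \log(e+L|k|)\le C\log N\cdot\log(e+|k|/N),\]
and $(\log(e+y))^{2\theta}\le C(1+y^2)$ for $y\ge0$. Since
$\|Q\|_{(1)}=1$, it follows that
$\|1+Q(Lx)\|_{\Hl}\le C(\log N)^\theta$. Take
$\lambda=c_1\rho(\log N)^{-\theta}$ with $c_1$ a small constant. The data
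then have $\Hl$ norm at most $\rho$, and differ by at most $C\alpha\rho$
in that norm. By \eqref{Klog} and \eqref{time},
\[ t\le C\alpha^{-1}\rho^{-4/d}(\log N)^{4\theta/d-1}=o(1).\]
Every nonzero frequency of $u(t)-\tilde u(t)$ has size at least $L$. So
\eqref{apart} gives
\[ \|u(t)-\tilde u(t)\|_{\Hl}\ge
(\log L)^\theta\lambda\big(c_0-o(1)-C\alpha\big)\ge c\rho .\qedhere\]
\end{proof}

\section{Stability above the threshold}\label{sec:stable}

We now turn to the positive results; nothing in this section uses Lemmas
\ref{smooth}--\ref{euler} or Proposition \ref{track}. Space-time norms are
taken on $[0,T]\times\T^d$ with $T\le1$. The difference of two solutions
obeys
\begin{equation}\label{diff}
(i\partial_t+\Delta)(u-\tilde u)
=V_1(u-\tilde u)+V_2\overline{(u-\tilde u)},
\end{equation}
where
\[ (V_1,V_2)=\mu\int_0^1(\partial_zF,\partial_{\bar z}F)
\big(su+(1-s)\tilde u\big)\,ds .\]
The functions $\Phi=\partial_zF,\partial_{\bar z}F$ are homogeneous of
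degree $p-2$ and smooth away from $0$. With $\beta:=\min(1,p-2)$ they
satisfy
\begin{equation}\label{Phi}
|\Phi(z)-\Phi(z')|\le C|z-z'|^\beta(|z|+|z'|)^{p-2-\beta}.
\end{equation}

The loss in \eqref{cube} should be paid by the potentials, and not by the
unknown in \eqref{diff}. To arrange this we cut the unknown into cubes
whose side is the frequency of the potential. This device is from
\cite{B}, and was brought to non-algebraic equations in \cite{KK}.
Partition $\Z^d$ into congruent cubes $\Gamma$ of side $\Lambda_j$, let
$P_\Gamma$ be the sharp Fourier projections, and put
\[ \|z\|_{[j]}:=\Big\|\Big(\sum_\Gamma\|P_\Gamma z\|_{L^p_x}^2
\Big)^{1/2}\Big\|_{L^p_t},\qquad
\|z\|_Z:=\|z\|_{L^\infty_tL^2_x}+\sup_j2^{-j/p_d}\|z\|_{[j]} .\]
By Sobolev embedding on each cube, $\|z\|_Z<\infty$ if
$z\in L^\infty_tH^1_x$. Only $O(1)$ cubes meet the support of the symbol
of $P_{\le j}$, so
\begin{equation}\label{ZLp}
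\|P_{\le j}z\|_p+\|P_jz\|_p\le C2^{j/p_d}\|z\|_Z .
\end{equation}
For potentials we use the exponent $r:=p/(p-2)$ and the norm
\[ \N(V):=\sum_{j\ge0}2^{2j/p_d}\omega_j(V;r).\]

\begin{lemma}\label{linear}
Let $z_l\in L^\infty_tH^1_x$ and $\N(V_l)<\infty$ for finitely many $l$,
and let $z_l^\pm$ denote either $z_l$ or $\overline{z_l}$. If $w$ is given
by Duhamel's formula for $(i\partial_t+\Delta)w=\sum_lV_lz_l^\pm$, then
\[ \|w\|_Z\le C\|w(0)\|_2+C\sum_l\N(V_l)\|z_l\|_Z .\]
\end{lemma}

\begin{proof}
By Minkowski's inequality and \eqref{cube},
$\|e^{it\Delta}g\|_{[j]}\le C2^{j/p_d}\|g\|_2$. This handles the free
term. Let $\|G\|_{[j]}'$ be defined like $\|G\|_{[j]}$, with $p'$ in place
of $p$. By duality, for any interval $I\subset[0,T]$,
\[ \Big\|\int_Ie^{-is\Delta}G(s)\,ds\Big\|_2\le C2^{j/p_d}\|G\|_{[j]}' .\]
Compose this with the free estimate at each other scale. Since $p'<p$, the
Christ--Kiselev lemma \cite{CK} allows us to restrict to $s<t$, and we get
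\begin{equation}\label{duh}
\Big\|\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_Z
\le C2^{j/p_d}\|G\|_{[j]}' .
\end{equation}
Take $G=(P_jV_l)z_l^\pm$. Each $P_\Gamma G$ involves only $O(1)$ cubes of
$z_l$, and each cube of $z_l$ is involved $O(1)$ times. The $P_\Gamma$ are
uniformly bounded on $L^{p'}$, and $\frac1{p'}=\frac1r+\frac1p$. So by
H\"older's inequality and \eqref{jackson},
\[ \|G\|_{[j]}'\le C\|P_jV_l\|_r\|z_l\|_{[j]}
\le C2^{j/p_d}\omega_j(V_l;r)\|z_l\|_Z .\]
Insert this in \eqref{duh} and sum over $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
Let $u,\tilde u$ be solutions bounded by $M$ in $H^1$. By \eqref{GN} and
\eqref{Phi}, the potentials in \eqref{diff} satisfy
\[ \omega_j(V_l;r)\le CM^{p-2}T^{1/r}\Lambda_j^{-\beta(1-\gamma)/2},\]
and hence $\N(V_l)\le CM^{p-2}T^{1/r}$. If the data agree and $T$ is small
depending on $M$, Lemma \ref{linear} gives $u=\tilde u$ on $[0,T]$.
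Iterating proves uniqueness.

For existence we use Galerkin approximations, which conserve mass and
energy. By \eqref{GN} and $\gamma p\le2$ they are bounded in $H^1$ when
$\rho_0$ is small, and their time derivatives are bounded in $H^{-1}$. A
subsequence therefore converges in $L^2\cap L^p$, locally uniformly in
time, to a solution. Mass conservation passes to the limit, and the energy
inequality follows from weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}{\rm(b)}]
Now $p=p_d$ and $a:=p-2=4/d\le1$, so that \eqref{Phi} says
$|\Phi(z)-\Phi(z')|\le C|z-z'|^a$. Put $\nu:=\theta-\frac1p$. The
hypothesis $a\theta>1$ is equivalent to
\begin{equation}\label{room}
a\nu>2/p .
\end{equation}
For a solution $u$ define
\[ X(u):=\sum_{j\ge0}2^{2j/p}\omega_j(u;p)^a .\]
Since $u\in L^\infty_tH^1_x$, \eqref{GN} and dominated convergence show
that $X(u)$ is a continuous function of $T$, tending to $0$ with $T$. The
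potentials in \eqref{diff} obey
\begin{equation}\label{omV}
\omega_j(V_l;r)\le C\big(\omega_j(u;p)^a+\omega_j(\tilde u;p)^a\big),
\end{equation}
so $\N(V_l)\le C(X(u)+X(\tilde u))$. By Lemma \ref{linear} there is
$\eta_0>0$ such that
\begin{equation}\label{lip}
X(u),X(\tilde u)\le\eta_0\quad\Longrightarrow\quad
\|u-\tilde u\|_Z\le C\|f-\tilde f\|_2 .
\end{equation}

Suppose that $\|f\|_{\Hl}\le\rho\le\rho_0$, and that $X(u)\le\eta_0$ on
$[0,T]$. Apply \eqref{lip} first with $\tilde u=0$ and then with
$\tilde u=u(\cdot+h)$. This gives
\begin{equation}\label{trans}
\|u\|_Z\le C\rho,\qquad\|D_hu\|_Z\le C\|D_hf\|_2 .
\end{equation}
Splitting the Fourier series at $|k|=|h|^{-1/2}$ shows that
\[ \|D_hf\|_2\le C\rho2^{-j\theta}\qquad
\text{for }|h|\le1/\Lambda_{j-1},\ j\ge1 .\]
Since $P_ju=P_jP_{\le j+1}u$, we deduce from \eqref{jackson}, \eqref{ZLp}
and \eqref{trans} that
\begin{equation}\label{blocks}
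\|P_ju\|_p\le C\omega_j(P_{\le j+1}u;p)\le C\rho2^{-j\nu}
\qquad(j\ge0).
\end{equation}
For $|h|\le1/\Lambda_{j-1}$ we then have
\[ \|D_hu\|_p\le\|P_{\le j}D_hu\|_p+2\sum_{i>j}\|P_iu\|_p
\le C\rho2^{-j\nu}.\]
Summing \eqref{blocks} gives the corresponding bound for $j=0$. Thus
\begin{equation}\label{omu}
\omega_j(u;p)\le C\rho2^{-j\nu}\qquad(j\ge0),
\end{equation}
and $X(u)\le C\rho^a$ by \eqref{room}. If $\rho$ is small, this is less
than $\eta_0/2$. By continuity in $T$, all these estimates hold with
$T=1$. The Lipschitz bound in $L^2$ is now \eqref{lip}.

It remains to compare two solutions in $\Hl$. Let
$\ell:=\|f-\tilde f\|_2$; we may assume $\ell\le1$. By \eqref{ZLp},
\eqref{lip} and \eqref{blocks},
\begin{equation}\label{Lpdiff}
\|u-\tilde u\|_p\le C\sum_j\min(2^{j/p}\ell,\,2^{-j\nu})
\le C\ell^{1-1/(p\theta)} .
\end{equation}
Fix $h$. The functions $D_hu$ and $D_h\tilde u$ solve equations of the
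form \eqref{diff}, with potentials that we call $V_l$ and $\tilde V_l$. By
\eqref{Phi}, \eqref{omV} and \eqref{omu},
\[ \omega_j(V_l-\tilde V_l;r)\le
C\min\big(\|u-\tilde u\|_p^a,\ 2^{-ja\nu}\big).\]
Bound the minimum by a geometric mean that puts a small weight on the
first entry. Since \eqref{room} is strict, \eqref{Lpdiff} then gives
$\N(V_l-\tilde V_l)\le C\ell^\kappa$ for some $0<\kappa\le1$, uniformly in
$h$. The function $w=D_h(u-\tilde u)$ satisfies
\[ (i\partial_t+\Delta)w=V_1w+V_2\bar w+(V_1-\tilde V_1)D_h\tilde u
+(V_2-\tilde V_2)\overline{D_h\tilde u}.\]
We apply Lemma \ref{linear}, absorb the first two terms, and use
\eqref{trans}. The result is
\begin{equation}\label{second}
\|D_h(u-\tilde u)(t)\|_2\le
C\|D_h(f-\tilde f)\|_2+C\ell^\kappa\|D_h\tilde f\|_2 .
\end{equation}
For $k\ne0$, the integral of
$|e^{ik\cdot h}-1|^2(\log\frac1{|h|})^{2\theta-1}|h|^{-d}$ over
$|h|\le\frac12$ is comparable to $(\log(e+|k|))^{2\theta}$. So by
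Plancherel's theorem,
\[ \|g\|_{\Hl}^2\sim\|g\|_2^2+\int_{|h|\le1/2}\|D_hg\|_2^2
\Big(\log\frac1{|h|}\Big)^{2\theta-1}\frac{dh}{|h|^d}.\]
Squaring and integrating \eqref{second}, we conclude that
\[ \|u(t)-\tilde u(t)\|_{\Hl}\le C\|f-\tilde f\|_{\Hl}+C\ell^\kappa\rho,\]
which is the H\"older bound.

Solutions with $H^1$ data are continuous in $\Hl$, and such data are dense
in the ball. The H\"older bound and \eqref{Lpdiff} therefore give the
extension. Convergence in $L^p$ implies convergence of $F(u)$ in $L^{p'}$,
so the limits solve the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
That (ii) implies (iii) is trivial. In Section \ref{sec:unstable} we
showed that the failure of (i) gives the conclusion of Theorem
\ref{thm:L2}, which contradicts (iii). It remains to recall the usual
argument from (i) to (ii). By duality and the Christ--Kiselev lemma, (i)
implies that the Duhamel operator maps $L^{p'}_{t,x}$ to
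$L^p_{t,x}\cap L^\infty_tL^2_x$. Hence
$\|u\|_p\le C\rho+C\|u\|_p^{p-1}$ on every $[0,T]\subset[0,1]$. For small
$\rho$, continuity in $T$ gives $\|u\|_p\le C\rho$. Then by \eqref{Flip},
\[ \|u-\tilde u\|_p+\|u-\tilde u\|_{L^\infty_tL^2_x}
\le C\|f-\tilde f\|_2+C\rho^{p-2}\|u-\tilde u\|_p ,\]
and the last term can be absorbed.
\end{proof}

\begin{remark}
The sharp bound \eqref{upper} is essential only for Theorem
\ref{thm:log}(b). In Lemma \ref{smooth} and Proposition \ref{flow} the
loss is offset by a negative power of the frequency, so the estimate of
\cite{BD} would suffice there. The restriction $d\ge4$ enters through
\eqref{omV}. When $p-2>1$, the potentials inherit only the first power of
the modulus of continuity of $u$, and the argument as written does not
reach $d/4$. We have not determined what happens at the endpoint
$\theta=d/4$.
\end{remark}

\end{document}
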